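# The enriched Thomason model structure via homotopy colimits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pavlov's theorem that small 2-categories carry a left proper combinatorial model structure, defined hom-wise by the Thomason model structure, that is Quillen equivalent to the Bergner model structure on simplicial categories. The proof rests on one observation: when a suitable cell is attached to the nerve of a 2-category, every hom-object of the result is isomorphic to a Bousfield–Kan homotopy colimit of nerves. The argument also shows that the model structure is transferred from the Bergner model structure and is right proper.

**Contents**

1. Introduction
2. Homotopy colimits of categories
3. Cell attachments of 2-categories
4. A criterion for transfer
5. Main theorems

## 1. Introduction

Thomason [1980], with a correction by Cisinski [1999], constructed a model structure on the category $\mathsf{Cat}$ of small categories whose weak equivalences and fibrations are created by $\mathrm{Ex}^2\mathrm N:\mathsf{Cat}\to\mathsf{sSet}$. This functor is a right Quillen equivalence, so categories model spaces. Pavlov [2022] showed that the same functor, applied to hom-categories, makes strict 2-categories a model for $(\infty,1)$-categories.

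The general theorems on enriched categories do not give this, because the Thomason model structure is not cartesian (Raptis [2010, §3]). Pavlov's proof therefore analyzes pushouts of 2-categories by hand. We give a proof in which no such pushout has to be computed.

**Theorem 1.1.** (Pavlov [2022, Theorem 1.1]; Theorem 5.3 below.) There is a left proper combinatorial model structure on the category $\mathsf{Cat}_{\mathsf{Cat}}$ of small 2-categories with the Dwyer–Kan equivalences as weak equivalences and the Dwyer–Kan acyclic fibrations as acyclic fibrations. The functor
$$R:\mathsf{Cat}_{\mathsf{Cat}}\to\mathsf{Cat}_{\mathsf{sSet}}$$
given by $\mathrm{Ex}^2\mathrm N$ on hom-categories is a right Quillen equivalence to the Bergner model structure.

We also obtain the version for monoids (Theorem 5.4), and two facts not stated by Pavlov: $R$ creates the fibrations, and the model structure is right proper. Everything follows formally from the next statement. Here $TS$ is the enriched category with objects $0,1$, hom-object $S$ from $0$ to $1$, and no other nonidentity morphisms.

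**Theorem 1.2.** (Theorem 3.3.) The hom-wise nerve sends every pushout of 2-categories along
$$T(\mathrm c\,\mathrm{Sd}^2\partial\Delta^n)\to T(\mathrm c\,\mathrm{Sd}^2\Delta^n)$$
to a homotopy cocartesian square of simplicial categories.

To prove it, we attach the cell on the simplicial side, where this amounts to adjoining free arrows in each degree. The poset $\mathrm c\,\mathrm{Sd}^2\Delta^n$ is the Grothendieck construction of a span, and we take as our cell the homotopy colimit of that span. The words in the free arrows then regroup into the simplices of another homotopy colimit of nerves. By Thomason's homotopy colimit theorem, passing to fundamental categories does not change the homotopy type of such a simplicial set. Passing to fundamental categories also produces the required pushout of 2-categories.

### 1.3. Previous work

Pavlov [2022] splits the cell into a collar and a cone and applies the filtration of Schwede–Shipley [2000] to each. The collar is contracted by a natural transformation built stage by stage, and the cone is treated by showing that the pushout products and attaching maps at each stage are cosieves (Proposition 5.5 and Theorem 5.11 there). The Quillen equivalence needs a further comparison of the filtrations in $\mathsf{Cat}$ and $\mathsf{sSet}$ (Proposition 5.15 there). Our Proposition 3.2 replaces all three arguments. We use no filtration of hom-objects, no pushout products, and no Dwyer maps. We keep Pavlov's generating cofibrations, the use of h-cofibrations, and the induction on cells for the unit. Our span repackages the collar and cone, which go back to Thomason [1980].

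Thomason [1982] built homotopy colimits of permutative categories out of words. Fiedorowicz–Stelzer–Vogt [2013.a] extended this to algebras over operads in $\mathsf{Cat}$ and, under hypotheses on the operad, deduced equivalences of localized categories without using a model structure. These are the closest precedents for §3. Categories of words also index pushouts along free maps in Batanin–Berger [2017], and the nerve of our indexing category is a James construction.

The formal argument of §4 follows the pattern of Thomason [1980], and we claim no novelty for it. Compare Ara–Maltsiniotis [2014, Théorème 4.11], Lenz [2020, Appendix A], and Guetta–Moser [2024], who obtain a model for $(\infty,1)$-categories on double categories.

The Thomason model structures on strict $n$-categories of Ara–Maltsiniotis [2014] ($n=2$) and OpenAI [2026] (all $n$) have different weak equivalences and model spaces.

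### 1.4. Prerequisites

Apart from Theorem 2.2, we use the following standard facts.

- **Simplicial sets.** The left adjoint $\mathrm c$ of the nerve $\mathrm N$ preserves finite products, and $\mathrm{cN}\cong\mathrm{id}$. The category $\mathrm cK$ has the 1-simplices of $K$ as generators, the degenerate ones being identities, and the 2-simplices as relations (Gabriel–Zisman [1967.a, §II.4]). The last vertex map $\mathrm{Sd}\,K\to K$ and its adjunct $K\to\mathrm{Ex}\,K$ are weak equivalences (Kan [1957]; Cisinski [2019, §3.1]). By 2-out-of-3, so is the unit $K\to\mathrm{Ex}^2\mathrm{Sd}^2K$.

- **Transfer.** Let $C$ be a combinatorial model category with generating sets $I$ and $I_{\rm ac}$ of cofibrations and acyclic cofibrations. Let $L:C\rightleftarrows D:R$ be an adjunction with $D$ locally presentable. If $R$ sends transfinite compositions of cobase changes of maps in $L(I_{\rm ac})$ to weak equivalences, then $D$ has the *transferred* model structure. It is generated by $L(I)$ and $L(I_{\rm ac})$, and $R$ creates its weak equivalences and fibrations (Hirschhorn [2003, Theorem 11.3.2]).

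- **Homotopy pushouts.** In a left proper model category, being homotopy cocartesian is invariant under objectwise weak equivalences of squares. A square whose left side is a cofibration is homotopy cocartesian if and only if the map from the pushout to the last corner is a weak equivalence (Hirschhorn [2003, §13.5]).

- **Enriched categories.** For $V=\mathsf{Cat}$ or $\mathsf{sSet}$, the category $\mathsf{Cat}_V$ of small $V$-categories is locally presentable (Kelly–Lack [2001, Theorem 4.5]). Its limits and filtered colimits are computed on underlying graphs.

- **The Bergner model structure.** The category $\mathsf{Cat}_{\mathsf{sSet}}$ has a right proper combinatorial model structure with generating cofibrations $\emptyset\to\{0\}$ and $T\partial\Delta^n\to T\Delta^n$ (Bergner [2007]). Its weak equivalences are the functors that are weak equivalences on hom-objects and essentially surjective after applying $\pi_0$ to hom-objects. Both conditions are stable under filtered colimits. Its acyclic fibrations are the functors that are surjective on objects and acyclic Kan fibrations on hom-objects. It is left proper (Lurie [2009, Proposition A.3.2.4]; Cisinski–Moerdijk [2013.b, Corollary 8.10]).

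## 2. Homotopy colimits of categories

In this section we recall Thomason's theorem on diagrams of ordinary categories and use it to choose a simplicial model for the cell.

**Definition 2.1.** Let $J$ be a small category and $F:J^{\rm op}\to\mathsf{Cat}$ a functor. Write $\alpha^*=F(\alpha)$.

- The *Grothendieck construction* $\int F$ has objects $(j,z)$ with $z\in F(j)$. A morphism $(j,z)\to(j',z')$ is a pair $(\alpha:j\to j',\ g:z\to\alpha^*z')$.
- The *homotopy colimit* $H(F)$ (Bousfield–Kan [1972, Chapter XII]) has as $k$-simplices the pairs $(j_0\to\cdots\to j_k,\ z)$ with $z\in\mathrm N_kF(j_k)$. An operator $\phi:[l]\to[k]$ restricts both entries along $\phi$ and then transports the second from $F(j_k)$ to $F(j_{\phi(l)})$.
- The map $\eta:H(F)\to\mathrm N\int F$ sends $(j_0\to\cdots\to j_k,\ z_0\to\cdots\to z_k)$ to the evident chain with vertices $(j_i,\alpha_i^*z_i)$, where $\alpha_i$ is the composite $j_i\to j_k$.

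**Theorem 2.2.** (Thomason [1979, Theorem 1.2].) The map $\eta$ is a weak equivalence.

Thomason states this for covariant functors. Our form follows by applying his to $j\mapsto F(j)^{\rm op}$ and reversing the order of vertices. The first half of the next proposition is a version of the familiar description of $\int F$ as a lax colimit.

**Proposition 2.3.** The adjunct $\mathrm cH(F)\to\int F$ of $\eta$ is an isomorphism. Consequently, the unit $H(F)\to\mathrm{Nc}H(F)$ is a weak equivalence.

*Proof.* The adjunct is bijective on objects. The category $\mathrm cH(F)$ has a generator $[\alpha,g]$ for each $\alpha:j\to j'$ and each morphism $g$ of $F(j')$. This generator is sent to $(\alpha,\alpha^*g)$. The 2-simplices give the relations
$$[\beta\alpha,hg]=[\beta,h]\,[\alpha,\beta^*g].$$
In particular, $[\alpha,1]$ is functorial in $\alpha$, $[1,g]$ is functorial in $g$, and
$$[\alpha,1]\,[1,\alpha^*g]=[\alpha,g]=[1,g]\,[\alpha,1].$$
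Hence $(\alpha,g)\mapsto[\alpha,1]\,[1,g]$ is a functor, and it is inverse to the adjunct. The unit is thereby identified with $\eta$, so Theorem 2.2 applies. ∎

Fix $n\ge0$. Recall that $\mathrm{Sd}^2\Delta^n$ is the nerve of the poset $B$ of nonempty chains of nonempty subsets of $[n]$, ordered by inclusion. Likewise, $\mathrm{Sd}^2\partial\Delta^n$ is the nerve of the subposet $A$ of chains in which $[n]$ does not occur.

**Definition 2.4.** Let $\Lambda$ be the poset $\{e<u>v\}$. Define $G:\Lambda^{\rm op}\to\mathsf{Cat}$ to be the span
$$G(e)=A\xleftarrow{\ \mathrm{id}\ }G(u)=A\longrightarrow G(v)=*,$$
and set $M=H(G)$. We identify $\mathrm NA$ with the simplicial subset of $M$ lying over $e$. Since $e$ is minimal, a simplex of $M$ belongs to $\mathrm NA$ exactly when its chain in $\Lambda$ ends at $e$.

**Proposition 2.5.** The functor $\mathrm c$ sends the inclusion $\mathrm NA\to M$ to the inclusion $A\to B$, up to isomorphism under $A$.

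*Proof.* By Proposition 2.3, $\mathrm cM\cong\int G$. The latter is a poset, and
$$(e,\sigma)\mapsto\sigma,\qquad(u,\sigma)\mapsto\sigma\cup\{[n]\},\qquad(v,*)\mapsto\{[n]\}$$
is an order isomorphism onto $B$. ∎

## 3. Cell attachments of 2-categories

In this section we prove Theorem 1.2. Since $\mathrm c$ and $\mathrm N$ preserve finite products, applying them to hom-objects gives an adjunction
$$\mathrm c:\mathsf{Cat}_{\mathsf{sSet}}\rightleftarrows\mathsf{Cat}_{\mathsf{Cat}}:\mathrm N,$$
whose unit is also computed on hom-objects. Both functors commute with $T$.

Fix a 2-functor $TA\to X$, that is, objects $a,b$ of a 2-category $X$ and a functor $f:A\to X(a,b)$. Form the pushouts
$$P=X\sqcup_{TA}TB\quad\text{in }\mathsf{Cat}_{\mathsf{Cat}},\qquad Q=\mathrm NX\sqcup_{T\mathrm NA}TM\quad\text{in }\mathsf{Cat}_{\mathsf{sSet}}.$$
Both have the same objects as $X$.

**Definition 3.1.** Let $J$ be the category whose objects are the finite words $w=w_1\cdots w_r$, $r\ge0$, in the letters $u$ and $v$. A morphism $\alpha:w'\to w$ is a strictly increasing map from the positions of $w'$ to those of $w$ such that $w'_i\le w_{\alpha(i)}$ in $\Lambda$ and every position outside the image carries the letter $u$. Thus $w'$ arises from $w$ by erasing some letters $u$ and changing some others to $v$, and $\alpha$ records which.

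For objects $x,y\in X$, define $F:J^{\rm op}\to\mathsf{Cat}$ by
$$F(w)=X(x,a)\times G(w_1)\times X(b,a)\times\cdots\times X(b,a)\times G(w_r)\times X(b,y),$$
with value $X(x,y)$ on the empty word. At a letter changed to $v$, the functor $\alpha^*$ applies $A\to *$. At an erased letter, it applies $f:A\to X(a,b)$ and composes with the two neighboring factors. This is functorial in $\alpha$ because composition in $X$ is associative.

**Proposition 3.2.** There is an isomorphism of simplicial sets $Q(x,y)\cong H(F)$.

*Proof.* Colimits of simplicial categories are computed degreewise. So the category $Q_k$ is obtained from $\mathrm N_kX$ by freely adjoining an arrow $a\to b$ for each element of $M_k\setminus\mathrm N_kA$. Hence every $k$-simplex of $Q(x,y)$ is uniquely a composite, read from left to right,
$$p_0\,m_1\,p_1\cdots m_r\,p_r,\qquad r\ge0.$$
Here $m_i\in M_k\setminus\mathrm N_kA$, and $p_0,\dots,p_r$ are $k$-simplices in the nerves of $X(x,a),X(b,a),\dots,X(b,a),X(b,y)$, or in the nerve of $X(x,y)$ if $r=0$. By Definition 2.4, each $m_i$ is a pair
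$$(\lambda^i_0\le\cdots\le\lambda^i_k,\ g_i),\qquad\lambda^i_k\ne e,\qquad g_i\in\mathrm N_kG(\lambda^i_k).$$

A list of $r$ such chains $\lambda^1,\dots,\lambda^r$ is the same as a chain $w^0\to\cdots\to w^k$ in $J$ whose last word has length $r$. In one direction, $w^t$ is the word $\lambda^1_t\cdots\lambda^r_t$ with the letters $e$ omitted, and the morphisms are the inclusions of the remaining positions. In the other, $\lambda^i_t$ is the letter of $w^t$ that is sent to position $i$ of $w^k$, or $e$ if there is none. The remaining data $(p_0,g_1,p_1,\dots,g_r,p_r)$ form an arbitrary $k$-simplex of $\mathrm NF(w^k)$. This gives a bijection $Q(x,y)_k\cong H(F)_k$.

Let $\phi:[l]\to[k]$ be a simplicial operator and put $t=\phi(l)$. On both sides, $\phi$ first restricts all the $\lambda^i$, $g_i$, and $p_i$. In $Q(x,y)$, it then transports each $g_i$ from $G(\lambda^i_k)$ to $G(\lambda^i_t)$. The factors with $\lambda^i_t=e$ now lie in $\mathrm NA$, so they are replaced by their images under $f$ and composed with their neighbors. In $H(F)$, it instead applies $F(w^t\to w^k)$, which by Definition 3.1 is the same operation. Thus the bijections commute with $\phi$. ∎

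**Theorem 3.3.** The functor $\mathrm N$ sends the pushout square defining $P$ to a homotopy cocartesian square in $\mathsf{Cat}_{\mathsf{sSet}}$.

*Proof.* The left adjoint $\mathrm c$ preserves pushouts, so by Proposition 2.5 it sends the square defining $Q$ to the square defining $P$. The unit is therefore a map of squares
$$\begin{matrix}T\mathrm NA&\to&\mathrm NX\\ \downarrow&&\downarrow\\ TM&\to&Q\end{matrix}\qquad\Longrightarrow\qquad\begin{matrix}T\mathrm NA&\to&\mathrm NX\\ \downarrow&&\downarrow\\ T\mathrm NB&\to&\mathrm NP.\end{matrix}$$
It is the identity on the top row. On the bottom row it is the identity on objects, and it is a weak equivalence on hom-objects by Proposition 2.3, because $M=H(G)$ and $Q(x,y)\cong H(F)$. The first square is a pushout along the cofibration $T\mathrm NA\to TM$, hence homotopy cocartesian. So is the second. ∎

**Remark 3.4.** The proof also computes the hom-categories of the pushout: $P(x,y)\cong\int F$.

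## 4. A criterion for transfer

In this section we carry out the formal part of the proof, which does not involve enriched categories.

**Proposition 4.1.** Let $C$ be a left proper combinatorial model category with a generating set $I$ of cofibrations, whose weak equivalences are closed under filtered colimits. Let $L:C\rightleftarrows D:R$ be an adjunction, where $D$ is locally presentable and $R$ preserves filtered colimits and the initial object. Suppose that the canonical map
$$\theta:RX\sqcup_KK'\to R(X\sqcup_{LK}LK')$$
is a weak equivalence for every $K\to K'$ in $I$ and every $LK\to X$ in $D$. Then the transferred model structure on $D$ exists, it is combinatorial and left proper, and $L\dashv R$ is a Quillen equivalence. If $C$ is right proper, so is $D$.

*Proof.* Call a map in $D$ a weak equivalence if its image under $R$ is one. This class is closed under retracts and filtered colimits, hence under transfinite compositions.

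We first show that $\theta$ is a weak equivalence for every cofibration $K\to K'$. By the retract argument, we may assume that $K\to K'$ is a transfinite composition $K=K_0\to K_1\to\cdots$ of cobase changes of maps in $I$. Put $X_\beta=X\sqcup_{LK}LK_\beta$ and consider the maps
$$\theta_\beta:RX\sqcup_KK_\beta\to RX_\beta.$$
The map $\theta_0$ is an isomorphism. If $K_{\beta+1}=K_\beta\sqcup_SS'$ with $S\to S'$ in $I$, then $\theta_{\beta+1}$ is the composite
$$(RX\sqcup_KK_\beta)\sqcup_SS'\to RX_\beta\sqcup_SS'\to R(X_\beta\sqcup_{LS}LS').$$
The first map is a weak equivalence by induction and left properness, and the second by hypothesis. At a limit ordinal, $\theta_\beta$ is the filtered colimit of its predecessors. This proves the claim.

*Existence.* If $K\to K'$ is an acyclic cofibration, then $R$ sends $X\to X\sqcup_{LK}LK'$ to the acyclic cofibration $RX\to RX\sqcup_KK'$ followed by $\theta$. So these cobase changes and their transfinite compositions are weak equivalences, and the transfer theorem applies.

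*Properness.* Recall that $Z\to Z'$ is an *h-cofibration* if, for every $Z\to X$ and every weak equivalence $X\to Y$, the map $X\sqcup_ZZ'\to Y\sqcup_ZZ'$ is a weak equivalence. For $K\to K'$ in $I$, the map $LK\to LK'$ is an h-cofibration. Indeed, $RX\sqcup_KK'\to RY\sqcup_KK'$ is a weak equivalence by left properness of $C$, and so are the maps $\theta$ for $X$ and $Y$. By the closure properties of weak equivalences, h-cofibrations are closed under cobase changes, transfinite compositions, and retracts. Hence all cofibrations of $D$ are h-cofibrations, and $D$ is left proper. Right properness passes from $C$ to $D$ because $R$ preserves pullbacks and fibrations and creates weak equivalences.

*Quillen equivalence.* Let $K$ be cofibrant. For the cofibration $\emptyset\to K$ and $X=\emptyset$, the map $\theta$ is the unit $K\to RLK$, which is therefore a weak equivalence. Since $R$ creates weak equivalences, a map $LK\to Y$ is a weak equivalence if and only if its adjunct $K\to RLK\to RY$ is one. ∎

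## 5. Main theorems

In this section we combine Theorem 3.3 with Proposition 4.1, first for 2-categories and then for monoids. Let $R:\mathsf{Cat}_{\mathsf{Cat}}\to\mathsf{Cat}_{\mathsf{sSet}}$ apply $\mathrm{Ex}^2\mathrm N$ to hom-categories.

**Definition 5.1.** (Muro [2015]; Pavlov [2022, Definition 5.9].) A 2-functor is

- a *Dwyer–Kan equivalence* if it is a Thomason weak equivalence on hom-categories and is essentially surjective after applying $\pi_0$ to hom-categories;
- a *Dwyer–Kan acyclic fibration* if it is surjective on objects and a Thomason acyclic fibration on hom-categories.

**Remark 5.2.** The cited definition uses maps from the terminal object in the homotopy category of $\mathsf{Cat}$, which is the same functor as $\pi_0$. Thomason weak equivalences and acyclic fibrations are by definition created by $\mathrm{Ex}^2\mathrm N$, and this functor preserves $\pi_0$. So the two classes of Definition 5.1 are the preimages under $R$ of the weak equivalences and acyclic fibrations of the Bergner model structure.

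**Theorem 5.3.** The functor $R$ has a left adjoint $L$, and the Bergner model structure transfers along $R$ to a proper combinatorial model structure on $\mathsf{Cat}_{\mathsf{Cat}}$. Its weak equivalences and acyclic fibrations are those of Definition 5.1, and $L\dashv R$ is a Quillen equivalence.

*Proof.* The functor $\mathrm{Ex}^2\mathrm N$ is corepresented in each degree by a finite poset, so it preserves limits and filtered colimits. The same then holds for $R$, and $L$ exists by the adjoint functor theorem. Clearly $R\emptyset=\emptyset$ and $RT=T\,\mathrm{Ex}^2\mathrm N$. The universal properties of $\{0\}$ and $T$ give $L\{0\}=\{0\}$ and $LT=T\,\mathrm c\,\mathrm{Sd}^2$.

By Proposition 4.1 and Remark 5.2, it remains to check that $\theta$ is a weak equivalence for the generating cofibrations. For $\emptyset\to\{0\}$ it is an isomorphism. For $T\partial\Delta^n\to T\Delta^n$, in the notation of §3, we must show that the first of the following squares is homotopy cocartesian:
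$$\begin{matrix}T\partial\Delta^n&\to&RX\\ \downarrow&&\downarrow\\ T\Delta^n&\to&RP\end{matrix}\quad\Longrightarrow\quad\begin{matrix}RTA&\to&RX\\ \downarrow&&\downarrow\\ RTB&\to&RP\end{matrix}\quad\Longleftarrow\quad\begin{matrix}\mathrm NTA&\to&\mathrm NX\\ \downarrow&&\downarrow\\ \mathrm NTB&\to&\mathrm NP.\end{matrix}$$
The first map of squares is the identity on the right column. On the left column it is $T$ applied to the units $K\to\mathrm{Ex}^2\mathrm{Sd}^2K$ for $K=\partial\Delta^n,\Delta^n$. The second map of squares applies the natural weak equivalence $\mathrm{id}\to\mathrm{Ex}^2$ to hom-objects. Both are objectwise weak equivalences, and the third square is homotopy cocartesian by Theorem 3.3. ∎

Recall that the category $\mathsf{Mon}_{\mathsf{sSet}}$ of simplicial monoids has a combinatorial model structure transferred from $\mathsf{sSet}$ (Quillen [1967.b, §II.4]; Schwede–Shipley [2000, Theorem 4.1]). From $\mathsf{sSet}$ it inherits right properness and the closure of weak equivalences under filtered colimits.

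**Theorem 5.4.** (Pavlov [2022, Theorems 5.6 and 5.14].) The Thomason model structure transfers along the forgetful functor to a proper combinatorial model structure on the category $\mathsf{Mon}_{\mathsf{Cat}}$ of strict monoidal categories. The adjunction $L\dashv R$ restricts to a Quillen equivalence $\mathsf{Mon}_{\mathsf{sSet}}\rightleftarrows\mathsf{Mon}_{\mathsf{Cat}}$.

*Proof.* Regard monoids as enriched categories with one object. These are closed under pushouts and filtered colimits. The functor $L$ preserves sets of objects, because $R$ commutes with the right adjoints of the object-set functors, which equip a set with terminal hom-objects. So the adjunction restricts to monoids, and $R$ preserves the initial monoid $\{0\}$.

The generating cofibrations of $\mathsf{Mon}_{\mathsf{sSet}}$ are the maps of free monoids induced by $\partial\Delta^n\to\Delta^n$. Each is a cobase change of $T\partial\Delta^n\to T\Delta^n$. Hence cofibrations of simplicial monoids are Bergner cofibrations, so $\mathsf{Mon}_{\mathsf{sSet}}$ is left proper. For the same reason, the maps $\theta$ for these generators are among those treated in Theorem 5.3. Proposition 4.1 now applies. The weak equivalences and fibrations it produces are created by $\mathrm{Ex}^2\mathrm N$ on underlying categories, as required. ∎

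## References

[1957] Daniel M. Kan. On c.s.s. complexes. American Journal of Mathematics 79:3 (1957), 449–476.

[1967.a] Peter Gabriel, Michel Zisman. Calculus of Fractions and Homotopy Theory. Ergebnisse der Mathematik und ihrer Grenzgebiete 35 (1967).

[1967.b] Daniel G. Quillen. Homotopical algebra. Lecture Notes in Mathematics 43 (1967).

[1972] Aldridge K. Bousfield, Daniel M. Kan. Homotopy limits, completions and localizations. Lecture Notes in Mathematics 304 (1972).

[1979] Robert W. Thomason. Homotopy colimits in the category of small categories. Mathematical Proceedings of the Cambridge Philosophical Society 85:1 (1979), 91–109.

[1980] Robert W. Thomason. Cat as a closed model category. Cahiers de topologie et géométrie différentielle catégoriques 21:3 (1980), 305–324.

[1982] Robert W. Thomason. First quadrant spectral sequences in algebraic K-theory via homotopy colimits. Communications in Algebra 10:15 (1982), 1589–1668.

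[1999] Denis-Charles Cisinski. La classe des morphismes de Dwyer n'est pas stable par rétractes. Cahiers de topologie et géométrie différentielle catégoriques 40:3 (1999), 227–231.

[2000] Stefan Schwede, Brooke E. Shipley. Algebras and modules in monoidal model categories. Proceedings of the London Mathematical Society 80:2 (2000), 491–511.

[2001] G. Maxwell Kelly, Stephen Lack. $\mathcal V$-Cat is locally presentable or locally bounded if $\mathcal V$ is so. Theory and Applications of Categories 8:23 (2001), 555–575.

[2003] Philip S. Hirschhorn. Model categories and their localizations. Mathematical Surveys and Monographs 99 (2003).

[2007] Julia E. Bergner. A model category structure on the category of simplicial categories. Transactions of the American Mathematical Society 359:5 (2007), 2043–2058.

[2009] Jacob Lurie. Higher Topos Theory. Annals of Mathematics Studies 170 (2009).

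[2010] George Raptis. Homotopy theory of posets. Homology, Homotopy and Applications 12:2 (2010), 211–230.

[2013.a] Zbigniew Fiedorowicz, Manfred Stelzer, Rainer M. Vogt. Homotopy colimits of algebras over Cat-operads and iterated loop spaces. Advances in Mathematics 248 (2013). arXiv:1109.0265.

[2013.b] Denis-Charles Cisinski, Ieke Moerdijk. Dendroidal sets and simplicial operads. Journal of Topology 6:3 (2013), 705–756.

[2014] Dimitri Ara, Georges Maltsiniotis. Vers une structure de catégorie de modèles à la Thomason sur la catégorie des $n$-catégories strictes. Advances in Mathematics 259 (2014), 557–654.

[2015] Fernando Muro. Dwyer–Kan homotopy theory of enriched categories. Journal of Topology 8:2 (2015), 377–413.

[2017] Michael Batanin, Clemens Berger. Homotopy theory for algebras over polynomial monads. Theory and Applications of Categories 32:6 (2017), 148–253.

[2019] Denis-Charles Cisinski. Higher Categories and Homotopical Algebra. Cambridge Studies in Advanced Mathematics 180 (2019).

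[2020] Tobias Lenz. $G$-global homotopy theory and algebraic K-theory. arXiv:2012.12676.

[2022] Dmitri Pavlov. The enriched Thomason model structure on 2-categories. arXiv:2208.02954.

[2024] Léonard Guetta, Lyne Moser. Double categorical model of $(\infty,1)$-categories. arXiv:2412.15715.

[2026] OpenAI. Thomason model structures in every strict higher dimension. Preprint, September 25, 2026. github.com/openai/math.
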